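\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{\bf Sharpening John's Theorem\\ using Spectral Radii of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
A convex body in $\R^d$ with Minkowski asymmetry $s$ is known to have Banach--Mazur distance at most $\sqrt{ds}$ to the ball. We show that this bound is asymptotically optimal precisely when $\sqrt{d/s}$ belongs to the closure of the set of spectral radii of graphs. For all other ratios we improve it by a term proportional to $d$, whose size is optimal up to an absolute factor. In particular, the bound is asymptotically optimal for all $d/s\ge 2+\sqrt5$, whereas below $4$ this happens only for $d/s=4\cos^2(\pi/k)$, $k=3,4,\dots$

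\section{Introduction}

By John's Theorem \cite{john}, every convex body $K\subset\R^d$ lies between two homothetic ellipsoids of ratio at most $d$, and the ratio $\sqrt d$ suffices if $K$ is symmetric. Let $\rho(K)$ denote the best ratio, that is, the Banach--Mazur distance of $K$ to the ball. Brandenberg and K\"onig \cite[Theorem 7.1]{bk} interpolate between the two cases by showing $s(K)\le\rho(K)\le\sqrt{d\,s_0(K)}$. Here $s(K)$ is the Minkowski asymmetry and $s_0(K)\ge s(K)$ is the asymmetry around the center of the John ellipsoid. The upper bound was also obtained by Belloni and Freund \cite{bf}, and both papers ask whether $s_0$ may be replaced by $s$.

For the John ellipsoid itself the answer is negative (cf.~\cite{bgg,bg}). With other ellipsoids, however,
\begin{equation}\label{eq:known}
\rho(K)\le\sqrt{d\,s(K)}
\end{equation}
was proved in 2026 by Brandenberg, Gonz\'alez Merino, and Grundbacher \cite[Theorem 1.3]{bgg} and, with concentric ellipsoids, by Xiong and Freund \cite{xf}. According to \cite{bgg}, it is best possible if $s(K)$ is an integer dividing $d$.

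These examples may suggest that \eqref{eq:known} is the right interpolation up to rounding effects. We prove that it is not, and we determine all ratios $d/s$ for which it is. Let $\Lambda$ be the closure of the set of spectral radii of graphs, let $s=s(K)$ and $\gamma=\sqrt{d/s}$, and let $\gamma_-\le\gamma\le\gamma_+$ be the nearest elements of $\Lambda$ on either side. Our main result, Theorem~\ref{thm:main}, states that
\[
\rho(K)\le\sqrt{ds}-c_0\,s\,\frac{(\gamma-\gamma_-)(\gamma_+-\gamma)}{\gamma_-+\gamma_+}+1
\]
with an absolute constant $c_0>0$. Conversely, for every $s\in[1,d]$ there are bodies that reach the right hand side with $c_0=1$, up to $o(\sqrt{ds})$. Thus both the set of optimal ratios and the order of the correction are settled. The best value of $c_0$ is left open. For fixed dimension, we add that \eqref{eq:known} is never attained if $d/2<s<d$.

Graphs enter in two ways. Every graph gives rise to almost extremal bodies for \eqref{eq:known}. In the other direction, the contact points of an almost extremal body define a weighted graph that splits into almost complete bipartite pieces, and the pattern in which these pieces meet forces $\gamma$ to be close to a spectral radius.

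Section~\ref{sec:prelim} collects definitions and the bodies needed for tightness. Section~\ref{sec:graphs} contains the combinatorial part of the argument, which Section~\ref{sec:contact} applies to contact points. The sharpened versions of John's Theorem follow in Section~\ref{sec:john}.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $\CC_0^d$ for the compact convex subsets of $\R^d$ with non-empty interior, $\B_2$ for the unit ball of the Euclidean norm $\|\cdot\|_2$, and $h(K,\cdot)$ for the support function of $K$. Expectations are denoted by $\E$, and by $\E_u$ if only the variable $u$ is averaged. Graphs are simple, and $\sim$ denotes adjacency.

\subsection{Asymmetry and ellipsoids}

\begin{definition}[Minkowski asymmetry and distance to the ball]
For $K\in\CC_0^d$, let $s(K)$ be the least $s>0$ such that a translate of $sK$ contains $-K$. Let $\rho(K)$ be the least $\rho>0$ such that $z+\CE\subset K\subset z'+\rho\CE$ for some $0$-symmetric ellipsoid $\CE$ and some $z,z'\in\R^d$.
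\end{definition}

Both quantities are affinely invariant. The asymmetry is continuous on $\CC_0^d$, takes its values in $[1,d]$, and equals $d$ for simplices. Moreover, $s(K)\le\rho(K)$ by \cite[Theorem 6.1]{bk}. In place of John's decomposition we use the following one, which is the implication (i)$\Rightarrow$(iii) of \cite[Theorem 1.5]{gk} with normalized weights.

\begin{proposition}[Ader decomposition]\label{prop:ader}
Let $K\in\CC_0^d$, $\rho=\rho(K)$, and $\B_2\subset K\subset z+\rho\B_2$. Then there are random unit vectors $u,v$, each with finitely many values, such that
\[
z-\rho u\in K,\qquad h(K,v)=1,\qquad \E u=\E v=0,\qquad \E uu^T=\E vv^T.
\]
\end{proposition}

\subsection{Spectral radii}

The \emph{spectral radius} of a finite graph is the largest eigenvalue of its adjacency matrix.

\begin{definition}[Gap function]
Let $\Lambda\subset[1,\infty)$ be the closure of the set of spectral radii of finite graphs with at least one edge. For $\gamma\ge1$ we put $\gamma_-:=\max(\Lambda\cap[1,\gamma])$, $\gamma_+:=\min(\Lambda\cap[\gamma,\infty))$, and
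\[
\omega(\gamma):=\frac{(\gamma-\gamma_-)(\gamma_+-\gamma)}{\gamma_-+\gamma_+}
=\gamma-\frac{\gamma^2+\gamma_-\gamma_+}{\gamma_-+\gamma_+}.
\]
\end{definition}

Stars show that $\sqrt k\in\Lambda$ for all integers $k\ge1$. The function $\omega$ is continuous, has values in $[0,1]$, and vanishes exactly on $\Lambda$. Connected bipartite graphs already generate $\Lambda$, as one sees by passing to a suitable component of the bipartite double cover.

\begin{proposition}[The set $\Lambda$]\label{prop:Lambda}\leavevmode
\begin{enumerate}[a)]
\item $\Lambda\cap[1,2)=\{2\cos(\pi/k):k=3,4,\dots\}$ (Smith \cite{smith}).
\item $\Lambda\cap\bigl[2,\sqrt{2+\sqrt5}\,\bigr]$ is countable (Hoffman \cite{hoffman}; see \cite{bn} for the graphs).
\item $\Lambda$ contains every $\gamma\ge\sqrt{2+\sqrt5}=2.058\ldots$ (Shearer \cite{shearer}).
\end{enumerate}
\end{proposition}

The gaps of $\Lambda$ will be used through one inequality. Its proof follows the idea of Kaplan's test for copositivity \cite{kaplan}.

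\begin{lemma}[Non-negative vectors]\label{lem:copos}
If $A$ is the adjacency matrix of a finite graph, $\varphi\ge0$ a vector, and $\gamma\ge1$, then
\[
\varphi^T(A-\gamma_-I)(A-\gamma_+I)\varphi\ge0.
\]
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices, and let $\varphi$ minimize the left hand side among non-negative unit vectors. Deleting a vertex at which $\varphi$ vanishes would preserve $\varphi^TA\varphi$ and $\|\varphi\|_2$ and would not increase $\|A\varphi\|_2$. Hence $\varphi>0$, so $\varphi$ is an eigenvector of $(A-\gamma_-I)(A-\gamma_+I)$ with a negative eigenvalue. It is not orthogonal to a non-negative eigenvector of $A$ for the spectral radius $\lambda$. Thus this eigenvalue is $(\lambda-\gamma_-)(\lambda-\gamma_+)$, and $\gamma_-<\lambda<\gamma_+$, a contradiction.
\end{proof}

\subsection{Some specific bodies}

We now prepare the examples for Theorem~\ref{thm:main}. Their distance to the ball is estimated by a standard trace duality argument.

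\begin{lemma}[Trace bound]\label{lem:trace}
Let $H$ be a linear subspace, $\|\cdot\|$ a norm on $H$ whose unit ball is an ellipsoid, and $\|\cdot\|_*$ its dual norm. If $u_k,v_l\in H\cap\B_2$ and $\alpha_k,\beta_l\ge0$ satisfy $Z:=\sum\alpha_ku_ku_k^T=\sum\beta_lv_lv_l^T$, then
\[
(\tr Z)^2\le\Bigl(\sum\alpha_k\|u_k\|\Bigr)\Bigl(\sum\beta_l\|v_l\|_*\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\|x\|=\|Bx\|_2$ and $\|x\|_*=\|B^{-1}x\|_2$ with $B$ positive definite on $H$. The two factors are at least $\tr(BZ)$ and $\tr(B^{-1}Z)$, and the Cauchy--Schwarz inequality applies.
\end{proof}

We also use that a random point $x$ in a ball of radius $\rho$ for such a norm satisfies $\E\|x-\E x\|\le\rho$, since the mean minimizes the expected squared distance. The first family is the familiar one of truncated simplices, for which we claim no novelty. It covers the range $s=o(d)$.

\begin{lemma}[Truncated simplices]\label{lem:trunc}
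Let $s\in[1,d]$ and $k:=\lceil\frac{d+1}{s+1}\rceil$. Then there is a $K\in\CC_0^d$ with $s(K)=s$ and $\rho(K)^2\ge d\,(\frac{d+1}k-1)$.
\end{lemma}

\begin{proof}
Let $\beta:=\frac{s+1}{d+1}$ and $K:=\{x\in[0,\beta]^{d+1}:\sum x_i=1\}$, with centroid $c$. The map $x\mapsto((\beta,\dots,\beta)^T-x)/s$ sends $K$ into itself. Conversely, $p-K\subset s'K$ forces $p_i\ge\beta$ and $\sum p_i=s'+1$. Hence $s(K)=s$.

Let $z+\CE\subset K\subset z'+\rho\CE$, where $\CE$ is the unit ball of $\|\cdot\|$ on $H=c^\perp$. The coordinate vectors satisfy $\|e_i-c\|_*\le z_i$ and $\|e_i-c\|_2^2=\frac d{d+1}$. The points $x\in K$ with $k$ entries equal to $1/k$ have mean $c$ and satisfy $\|x-c\|_2^2=\frac1k-\frac1{d+1}$. Normalize the vectors $x-c$ and $e_i-c$ and give each family uniform weights of sum $1$. By symmetry, both families yield $Z=I/d$ on $H$. Lemma~\ref{lem:trace} gives $1\le\rho\,(\frac1k-\frac1{d+1})^{-1/2}(d(d+1))^{-1/2}$.
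\end{proof}

\begin{lemma}[Bodies from graphs]\label{lem:bodies}
Let $G_1,G_2$ be connected bipartite graphs with spectral radii $\gamma_1,\gamma_2\ge1$ and $m$ edges in total. Let $s\in[1,d]$ and $s_1,s_2>0$ satisfy $s_1+s_2\le s$ and $\gamma_1^2s_1+\gamma_2^2s_2+m\le d$. Then there is a $K\in\CC_0^d$ with
\[
s(K)=s\qquad\text{and}\qquad\rho(K)\ge\gamma_1s_1+\gamma_2s_2-2m.
\]
\end{lemma}

\begin{proof}
In the disjoint union of $G_1$ and $G_2$, let $i$ run through one vertex class and $j$ through the other. Within this proof, $\gamma$ is the spectral radius of the component at hand. On $G_k$ choose a positive eigenvector $\varphi$ with $\sum_i\varphi_i^2=\sum_j\varphi_j^2=s_k$. This is possible because both sums equal $\gamma^{-1}\sum_{i\sim j}\varphi_i\varphi_j$. Summing over both components,
\[
\Delta:=\gamma_1s_1+\gamma_2s_2=\sum_i\gamma\varphi_i^2=\sum_{i\sim j}\varphi_i\varphi_j .
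\]

Assign to the edges $ij$ disjoint blocks of $N_{ij}:=\lceil\gamma\varphi_i\varphi_j\rceil$ coordinates of $\R^d$. By assumption there are enough coordinates. Let $\xi_{ij}$ be a uniformly random coordinate vector of the block $ij$, independently for all edges, and put
\[
x_i:=\sum_{j:\,j\sim i}\xi_{ij},\qquad f_j:=\sum_{i:\,i\sim j}\xi_{ij}.
\]
Let $X$ and $F$ be the sets of all possible values of the $x_i$ and of the $f_j$, respectively. Let $w$ and $p$ have the entries $\varphi_j^2/N_{ij}$ and $\varphi_i/(\gamma\varphi_j)$ on the block $ij$, and $0$ outside the blocks. Two vertices share at most one edge and $\varphi$ is an eigenvector, so for all $x\in X$ and $f\in F$
\begin{equation}\label{eq:incid}
0\le f^Tx\le1=f^Tp,\qquad 0\le w^Tx\le1,\qquad w^Tp=s_1+s_2\le s.
\end{equation}

Define $Q:=\{y:w^Ty\le1,\ f^Ty\ge0\text{ for all }f\in F\}$. The point $c:=p/(s+1)$ is interior to $Q$ and to $p-sQ$. Let $K_0$ be the intersection of these two sets with a large ball around $c$. By \eqref{eq:incid}, $X\subset K_0\subset Q$. The map $y\mapsto(p-y)/s$ has the square $y\mapsto c+(y-c)/s^2$ and therefore sends $K_0$ into itself. Thus $s(K_0)\le s$. If $w'$ arises from $w$ by replacing zeros by ones, the simplex $T:=\{y\ge0:w'^Ty\le1\}$ also lies between $X$ and $Q$. By continuity, some $K=(1-t)K_0+tT$, $t\in[0,1]$, has $s(K)=s$, and $X\subset K\subset Q$.

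Now suppose $z+\CE\subset K\subset z'+\rho\CE$. Let $H$ consist of the vectors that vanish outside the blocks and have sum $0$ on each block. Let $D:H\to H$ multiply the block $ij$ by $\sqrt{\varphi_j/(\gamma\varphi_i)}$, and let $\|\cdot\|$ have the unit ball $D(\CE\cap H)$. By the eigenvalue equation, the vectors
\[
u_i:=D(x_i-\E x_i),\qquad v_j:=\gamma^{-1}D^{-1}(f_j-\E f_j)
\]
lie in $H\cap\B_2$. By independence,
\[
Z:=\sum_i\gamma\varphi_i^2\,\E u_iu_i^T=\sum_{i\sim j}\varphi_i\varphi_j\operatorname{Cov}(\xi_{ij})=\sum_j\gamma\varphi_j^2\,\E v_jv_j^T ,
\]
and $\tr Z=\sum_{i\sim j}\varphi_i\varphi_j(1-1/N_{ij})\ge\Delta-m$. We have $\E\|u_i\|\le\rho$. Since $\E f_j\perp H$ and $z+\CE\subset Q$, we also have $\gamma\|v_j\|_*=h(\CE\cap H,f_j)\le f_j^Tz$. As $\sum_j\varphi_j^2\,\E f_j=w$, Lemma~\ref{lem:trace} yields $(\tr Z)^2\le\rho\Delta\,w^Tz\le\rho\Delta$. Hence $\rho\ge2\tr Z-\Delta\ge\Delta-2m$.
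\end{proof}

\section{An Inequality for Weighted Graphs}\label{sec:graphs}

In this section, $\gamma\in[1,2.06]$, $\sigma:=1/\gamma$, and $0<\eps\le\frac12$. The symbol $O(\cdot)$ bounds absolute values. The constants in our conclusions depend only on those in the hypotheses, and in particular not on $\gamma$. For a random variable $X$ and a number $x$ we write $X\approx x$ if
\[
X=O(1),\qquad\E(X-x)=O(\eps),\qquad\E(X-x)^2=O(\eps).
\]
This relation passes from $X$ to its conditional expectations and obeys two further rules.
\begin{enumerate}[(R1)]
\item If $X\approx x$, $Y=O(1)$, and $\E|X-Y|=O(\eps)$, then $Y\approx x$.
\item Let $X_i\approx x_i\in[\frac15,5]$ for at most three indices $i$, and fix real exponents $t_i$. If $Y=O(1)$, and $Y=\prod X_i^{t_i}$ whenever all $|X_i-x_i|\le\frac1{200}$, then $Y\approx\prod x_i^{t_i}$.
\end{enumerate}
Indeed, in (R2) the difference $Y-\prod x_i^{t_i}$ is everywhere a fixed linear form in the $X_i-x_i$ plus $O(\sum(X_i-x_i)^2)$.

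The first lemma unfolds a graph into a random tree. The stationarity argument is modeled on the one for augmented Galton--Watson trees in \cite{lpp}.

\begin{lemma}[Cells]\label{lem:cells}
Let $(z,z')$ be a random directed edge of a finite graph, such that every edge has positive probability and $(z',z)$ has the same distribution as $(z,z')$. Let the edges at each vertex be partitioned into \emph{cells}. Denote by $p(z,z')$ the conditional probability, given $z$, of the cell at $z$ that contains $zz'$. If $p(z,z')p(z',z)\approx\sigma^2$, then $\omega(\gamma)=O(\eps)$.
\end{lemma}

\begin{proof}
We grow a random tree whose nodes are labeled by vertices of the graph. Start with a marked directed edge $(o,o')$ labeled $(z,z')$. Each node has, when it is created, one edge, which represents one cell at its label. For every other cell, draw an edge from that cell according to its conditional distribution, independently of all else, and attach a new node labeled by the other endpoint. Repeat this with all new nodes. In the resulting tree every node $x$ has exactly one edge per cell. Reading $p$ from the labels, we get $\sum_{y\sim x}p(x,y)=1$.

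Put $\gamma_{xy}:=(p(x,y)p(y,x))^{-1/2}$. Declare each edge with $\gamma_{xy}\le2.1$ \emph{open} with probability $1-\eps$, independently; all other edges are closed. Let $\Gamma$ be the open component of the root $o$, and $A$ its adjacency matrix. Since we are in a tree, there is a positive function $\varphi$ with $\varphi(x)^2p(x,y)=\varphi(y)^2p(y,x)$ on all edges. For $x\in\Gamma$,
\[
Y(x):=\frac{(A\varphi)(x)}{\varphi(x)}=\sum_{y:\ xy\text{ open}}p(x,y)\gamma_{xy}\le2.1 .
\]

We claim that $\Gamma$ is almost surely finite. By the same computation and the Perron--Frobenius theorem, every finite subtree whose edges satisfy $\gamma_{xy}\le2.1$ has spectral radius at most $2.1$. On the other hand, the spectral radius of three paths of length $k$ glued at an endpoint tends to $3/\sqrt2>2.1$ (use the test vector $2^{-j/2}$ at distance $j$ from the center). So at most two infinite rays of such edges start at $o$. Almost surely each of them contains a closed edge, and the claim follows as the tree is locally finite.

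The distribution of the marked tree is invariant under reversing $(o,o')$. Moreover, given the label of $o$, the marked cell and the other cells at $o$ are filled by the same independent rule. Hence, given the rooted tree, $o'$ is a neighbor of $o$ chosen with the probabilities $p(o,\cdot)$. This has two consequences.

First, $Y(o)$ is a conditional expectation of $\gamma_{oo'}\mathbf 1_{\{oo'\text{ open}\}}$. Thus $Y(o)\approx\gamma$ by (R2) and (R1).

Second, the following step preserves the distribution of the rooted tree: choose a neighbor of the root with the probabilities $p$, and move the root there if the edge is open. These steps form an irreducible Markov chain on $\Gamma$, whose stationary distribution is proportional to $\varphi^2$. Let $F(y):=(y-\gamma_-)(y-\gamma_+)$. Averaging over the first $k$ steps and letting $k\to\infty$, we obtain from bounded convergence and Lemma~\ref{lem:copos}
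\[
\E F(Y(o))=\E\,\frac{\sum_{x\in\Gamma}\varphi(x)^2F(Y(x))}{\sum_{x\in\Gamma}\varphi(x)^2}
=\E\,\frac{\varphi^T(A-\gamma_-I)(A-\gamma_+I)\varphi}{\varphi^T\varphi}\ge0,
\]
with $\varphi$ restricted to $\Gamma$. Since $Y(o)\approx\gamma$, the left hand side equals $F(\gamma)+O(\eps)$, and $F(\gamma)=-(\gamma_-+\gamma_+)\omega(\gamma)$.
\end{proof}

Next, consider a finite bipartite graph with vertex classes $U,V$ in which every vertex $z$ has a weight $|z|>0$. Edges and tuples are weighted by the product of the weights of their entries, and sets by the sum over their elements. Let $W>0$ be the weight of all edges and $\deg z$ the weight of the neighbors of $z$. For $u\in U$ and $v\in V$ put
\[
L(u,v):=\bigl|\{(u',v')\in U\times V:u\sim v'\sim u'\sim v\}\bigr|,
\]
where vertices may repeat. The grouping of edges in the next proof is of the kind used in correlation clustering \cite{bbc}.

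\begin{lemma}[Walks of length three]\label{lem:walks}
Suppose that all degrees are $O(1)$, that
\begin{equation}\label{eq:hex}
\sum_{u\not\sim v}|u||v|\,L(u,v)^2=O(\eps W),
\end{equation}
and that an edge $uv$ drawn proportionally to its weight satisfies $\deg u\approx1$, $\deg v\approx\gamma$, and $L(u,v)\approx\sigma$. Then $\omega(\gamma)=O(\eps)$.
\end{lemma}

\begin{proof}
For an edge $e=uv$, let $N(e)$ be the set of edges $u'v'$ with $u\sim v'$ and $u'\sim v$. The relation $f\in N(e)$ is reflexive and symmetric, and $|N(e)|=L(u,v)=O(1)$. Call $(e,f,g)$ a \emph{fork} if $f,g\in N(e)$ but $g\notin N(f)$. For a fork $(uv,u'v',u''v'')$ we have $u'\not\sim v''$, possibly after exchanging $f$ and $g$. Then $u'v'uv''$ and $u'vu''v''$ are two walks from $u'$ to $v''$, which together determine the fork. So by \eqref{eq:hex} the forks have weight $O(\eps W)$.

Let $D(e,f)$ be the weight of the symmetric difference of $N(e)$ and $N(f)$, and $\eta:=1/50$. Call $(e,f)$ \emph{bad} if $f\in N(e)$ and $D(e,f)>\eta$. The sum of $|e||f|D(e,f)$ over all $e$ and $f\in N(e)$ is twice the weight of the forks. Hence the bad pairs have weight $O(\eps W)$. Call $e$ \emph{typical} if $|N(e)|\ge10\eta$ and the edges $f$ for which $(e,f)$ is bad have weight at most $\eta$. As $\sigma>0.48$, Markov's inequality shows that the atypical edges have weight $O(\eps W)$. For typical $e,f$,
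\begin{equation}\label{eq:close}
|N(e)\cap N(f)|>2\eta\quad\Longrightarrow\quad D(e,f)\le2\eta,
\end{equation}
since some $g$ in the intersection forms a bad pair with neither $e$ nor $f$. In particular, $D(e,f)\le4\eta$ implies $D(e,f)\le2\eta$. The latter is therefore an equivalence relation on the typical edges. We make each atypical edge a class of its own.

For $e=uv$, let $\alpha(e)$ be the weight of all $v'$ such that $uv'$ is in the class of $e$, and $\beta(e)$ the weight of all $u'$ such that $u'v$ is in that class. We claim
\begin{equation}\label{eq:rect}
\sum_e|e|\cdot\bigl|\alpha(e)\beta(e)-|N(e)|\bigr|=O(\eps W).
\end{equation}
Consider the quadruples $(u,v,u',v')$ for which $e=uv$, $h=uv'$, and $h'=u'v$ are edges. The left hand side of \eqref{eq:rect} is at most the weight of those that satisfy exactly one of the conditions
\begin{center}
(A)\ \ $e,h,h'$ lie in one class,\qquad\qquad(B)\ \ $f=u'v'$ is an edge.
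\end{center}
If only (A) holds, then $h'\notin N(h)$. So $h,h'$ are distinct equivalent edges, and $|N(h)\cap N(h')|\ge8\eta$. Each $g$ in this intersection gives a fork $(g,h,h')$. Hence these quadruples have weight $O(\eps W)$.

If (B) holds, then outside a set of quadruples of weight $O(\eps W)$ all four edges are typical and $(e,f)$ is not bad. Here we used $|N(\cdot)|=O(1)$. For the remaining quadruples, $N(e)\cap N(f)$ has weight at least $9\eta$ and is contained in both $N(h)$ and $N(h')$. So (A) holds by \eqref{eq:close}, which proves \eqref{eq:rect}.

Finally, orient the random edge by a fair coin, and let the classes induce the cells at each vertex. By \eqref{eq:rect} and (R1), $\alpha(e)\beta(e)\approx\sigma$. By (R2),
\[
p(u,v)p(v,u)=\frac{\alpha(e)\beta(e)}{\deg u\,\deg v}\approx\sigma^2,
\]
and Lemma~\ref{lem:cells} applies.
\end{proof}

\section{Contact Points}\label{sec:contact}

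Let $K\in\CC_0^d$, $s:=s(K)$, $\rho:=\rho(K)$, $\gamma:=\sqrt{d/s}$, and $\sigma:=1/\gamma$. After an affine transformation, we may take $z,u,v$ as in Proposition~\ref{prop:ader}, with $u$ and $v$ independent. Let $S:=\rho\,\E uu^T=\rho\,\E vv^T$ have rank $r$. Its range contains all values of $u$ and $v$, and $S^{-1}$ denotes its inverse on that range. We define
\[
g:=u^Tv,\qquad q:=1-v^Tz,\qquad P:=q+\rho g,
\]
\[
a:=v^TSv,\qquad b:=\max_ug,\qquad c:=v^TS^{-1}v .
\]
Thus $q,a,b,c$ depend only on $v$, and $b\le1$. Since $P=1-v^T(z-\rho u)$, we have
\[
P\ge0,\qquad\E_vP=1,\qquad\E_uP=q.
\]
With $\ell(x):=x-1-\log x\ge0$, the next lemma reproves \eqref{eq:known} and accounts for the loss in it.

\begin{lemma}[Splitting the deficit]\label{lem:deficit}
The variables $q,a,b,c$ are positive, $ac\ge1$, and
\begin{equation}\label{eq:var}
qb-a=\E_u[P(b-g)]\ge0.
\end{equation}
Further, $\E q=1$, $\E b\le s/\rho$, $\E c=r/\rho$, and
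\begin{equation}\label{eq:deficit}
\E\Bigl[\ell(q)+\ell(\gamma b)+\ell(\sigma c)+\log\frac{qb}a+\log(ac)\Bigr]
=\E[q+\gamma b+\sigma c]-3\le2\Bigl(\frac{\sqrt{ds}}\rho-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We obtain \eqref{eq:var} from $\E_ug=0$ and $\rho\,\E_ug^2=a$. The Cauchy--Schwarz inequality gives $ac\ge1$. As $q,b\ge0$, positivity follows. If $-K\subset y+sK$, then $\rho b\le h(K,-v)+v^Tz\le s+v^T(y+z)$, whence $\E b\le s/\rho$. The values of $\E q$ and $\E c$ follow from $\E v=0$ and $\E vv^T=S/\rho$. In \eqref{eq:deficit} the logarithms cancel, and $\gamma s=\sigma d=\sqrt{ds}$.
\end{proof}

\begin{lemma}[The contact graph]\label{lem:contact}
Let $\gamma\le2.06$ and $\eps:=(\sqrt{ds}+1-\rho)/\rho$. Then $\omega(\gamma)=O(\eps)$ with an absolute constant.
\end{lemma}

\begin{proof}
As $\omega\le1$, we may assume that $\eps$ is below a small absolute constant. Note that $1/\rho\le\eps$. We construct a graph that meets the hypotheses of Lemma~\ref{lem:walks}.

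Call a value of $v$ \emph{regular} if $q,\gamma b,\sigma c\in[\frac12,2]$, and let $\chi$ be the indicator of this event. Each of the five non-negative terms in \eqref{eq:deficit} has mean at most $2\eps$. The means of $q,\gamma b,\sigma c$ are at most $1+\eps$ and add up to at least $3$. So each of them is $1+O(\eps)$, and in particular $\sigma r=\rho(1+O(\eps))$. Since $1+x=O(\ell(x))$ outside $[\frac12,2]$ and $qb-a\le qb\log(qb/a)$,
\begin{equation}\label{eq:irr}
\E[(1+q+b+c)(1-\chi)]=O(\eps),\qquad\E[(qb-a)\chi]=O(\eps).
\end{equation}
Since $(x-1)^2=O(\ell(x))$ on $[\frac12,2]$, it follows for each $X\in\{q,\gamma b,\sigma c\}$ that
\begin{equation}\label{eq:mom}
\E[(X-1)^2\chi],\quad\E[(X-1)\chi],\quad\E[q(X-1)\chi]\quad\text{are all }O(\eps).
\end{equation}
The third estimate follows from the first two by the Cauchy--Schwarz inequality.

\smallskip
\emph{The graph.} Let $U$ be the set of values of $u$ and $V$ the set of regular values of $v$, and define
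\[
|u|:=\rho\Pr(u),\qquad|v|:=\rho\,b\Pr(v),\qquad u\sim v\ :\Longleftrightarrow\ g\ge b/2 .
\]
Let $A=A(u,v)$ be the indicator of adjacency, with $A=0$ for irregular $v$. Then $\rho bA\le2P$. Hence $\deg u=\E_v[\rho bA]\le2$ and $\deg v=\rho\,\E_uA\le2q/b=O(1)$. For regular $v$, distinguishing the cases $g\ge b/2$, $0\le g<b/2$, and $-q/\rho\le g<0$ gives
\[
|P-\rho bA|\le\frac2b\,P\Bigl(b-g+\frac q\rho\Bigr),\qquad
\rho(g-bA)^2\le P(b-g)+\frac{q^2}\rho .
\]
For irregular $v$, the averages of the two left hand sides over $u$ are $q$ and $a\le q$. By \eqref{eq:var} and \eqref{eq:irr},
\begin{equation}\label{eq:round}
\E|P-\rho bA|=O(\eps),\qquad\rho\,\E(g-bA)^2=O(\eps).
\end{equation}
In particular, $W=\rho\,\E[\rho bA]=\rho(1+O(\eps))$.

\smallskip
\emph{The degrees.} By \eqref{eq:round}, both $\E|\deg u-1|$ and $\E[|b\deg v-q|\chi]$ are $O(\eps)$. The endpoints of a random edge have the bounded densities $\frac\rho W\deg u$ and $\frac\rho W\chi\,b\deg v$ with respect to the distributions of $u$ and $v$. The second density differs from $q\chi$ by $O(\eps)$ in the $L^1$-norm. Therefore, for a random edge, $\deg u\approx1$, and \eqref{eq:mom} gives $q\approx1$ and $b\approx\sigma$. Now (R2) yields $q/b\approx\gamma$, and (R1) yields $\deg v\approx\gamma$.

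\smallskip
\emph{The spectrum.} Let $\tau_1\ge\dots\ge\tau_r>0$ be the non-zero eigenvalues of $S$, with orthonormal eigenvectors $y_i$. Since $\rho\,\E(y_i^Tv)^2=\tau_i$,
\begin{equation}\label{eq:flat}
\begin{split}
\sum_{i\le r}\min\{1,(\tau_i-\sigma)^2\}
&=\rho\,\E\sum_{i\le r}\frac{(y_i^Tv)^2}{\tau_i}\min\{1,(\tau_i-\sigma)^2\}\\
&\le\rho\,\E\bigl[c(1-\chi)+(a-2\sigma+\sigma^2c)\chi\bigr]=O(\eps W),
\end{split}
\end{equation}
where the last step uses $a\le qb$, \eqref{eq:irr}, and \eqref{eq:mom}.

Consider the matrices $M$ and $M_0$, indexed by all values of $u$ and $v$, with the entries
\[
\rho\sqrt{\Pr(u)\Pr(v)}\,\sqrt b\,A\qquad\text{and}\qquad\rho\sqrt{\Pr(u)\Pr(v)}\,\sqrt\gamma\,g .
\]
Since $\rho\,\E uu^T=\rho\,\E vv^T=S$, the non-zero singular values of $M_0$ are the $\sqrt\gamma\,\tau_i$. The non-zero entries of $M$ are the numbers $\sqrt{|u||v|}$ with $u\sim v$. So its singular values $m_1\ge m_2\ge\dots$ satisfy $\sum m_i^2=W$, and they are $O(1)$ by Schur's test and the bound on the degrees. By \eqref{eq:round} and \eqref{eq:mom}, the squared Frobenius norm of $M-M_0$ is
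\[
\rho^2\,\E(\sqrt b\,A-\sqrt\gamma\,g)^2\le2\rho\,\E\bigl[\rho bA\,(1-\sqrt{\gamma b})^2\bigr]+2\gamma\rho^2\,\E(bA-g)^2=O(\eps W).
\]
By Mirsky's inequality \cite{mirsky}, the Frobenius distance of two matrices is at least the Euclidean distance of their ordered singular values. Together with \eqref{eq:flat}, $m_i=O(1)$, and $\sqrt\gamma\,\sigma=\sqrt\sigma$, this gives
\begin{equation}\label{eq:sing}
\sum_{i\le r}(m_i^2-\sigma)^2+\sum_{i>r}m_i^2=O(\eps W).
\end{equation}

\smallskip
\emph{The walks.} On $U\times V$, the entries of $MM^TM$ are $\sqrt{|u||v|}\,L(u,v)$. Thus \eqref{eq:sing} implies
\begin{align*}
\sum_{u,v}|u||v|\,(L(u,v)-\sigma A)^2&=\sum_im_i^2(m_i^2-\sigma)^2=O(\eps W),\\
\sum_{u\sim v}|u||v|\,(L(u,v)-\sigma)&=\sum_im_i^2(m_i^2-\sigma)=\sigma\sum_{i\le r}(m_i^2-\sigma)+O(\eps W)\\
&=\sigma(W-\sigma r)+O(\eps W)=O(\eps W).
\end{align*}
These two estimates give \eqref{eq:hex} and show that $L(u,v)\approx\sigma$ for a random edge. Hence Lemma~\ref{lem:walks} applies.
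\end{proof}

\section{John's Theorem}\label{sec:john}

Combining Lemma~\ref{lem:contact} with the bodies of Section~\ref{sec:prelim}, we arrive at the main result.

\begin{theorem}[Sharpening John's Theorem]\label{thm:main}
There is an absolute constant $c_0>0$ such that every $K\in\CC_0^d$ with $s(K)=s$ satisfies
\begin{equation}\label{eq:main}
\rho(K)\le\min\Bigl\{\sqrt{ds},\ \ \sqrt{ds}-c_0\,s\,\omega\bigl(\sqrt{d/s}\bigr)+1\Bigr\}.
\end{equation}
Up to the value of $c_0$, this is asymptotically optimal on the whole range: there are numbers $\eta_d\to0$ such that for every $s\in[1,d]$ some $K\in\CC_0^d$ with $s(K)=s$ satisfies
\begin{equation}\label{eq:tight}
\rho(K)\ge(1-\eta_d)\sqrt{ds}-s\,\omega\bigl(\sqrt{d/s}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The first term in \eqref{eq:main} is \eqref{eq:known}. Let $\gamma=\sqrt{d/s}$. If $\gamma>2.06$, then $\omega(\gamma)=0$ by Proposition~\ref{prop:Lambda}c), and nothing remains to be shown. Otherwise, $s\le\rho(K)$ and Lemma~\ref{lem:contact} give
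\[
c_0\,s\,\omega(\gamma)\le c_0\,\rho(K)\,\omega(\gamma)\le\sqrt{ds}+1-\rho(K).
\]

For \eqref{eq:tight}, compactness allows us to consider only sequences of pairs $(d,s)$ with $d\to\infty$ and $\sqrt{d/s}\to\gamma\in[1,\infty]$, and to prove the bound along them with an error $o(\sqrt{ds})$. Suppose first that $\gamma=\infty$. Then $\beta=\frac{s+1}{d+1}\to0$, and the number $k$ in Lemma~\ref{lem:trunc} satisfies $\frac{d+1}k-1\ge\frac{s-\beta}{1+\beta}$. So that lemma gives $\rho(K)\ge(1-o(1))\sqrt{ds}$.

If $\gamma<\infty$, then $s\to\infty$. Choose $\theta\in(0,1)$ with $\gamma^2=\theta\gamma_-^2+(1-\theta)\gamma_+^2$. Then
\[
\theta\gamma_-+(1-\theta)\gamma_+=\frac{\gamma^2+\gamma_-\gamma_+}{\gamma_-+\gamma_+}=\gamma-\omega(\gamma).
\]
Fix a small $\delta>0$ and connected bipartite graphs $G_1,G_2$ whose spectral radii agree with $\gamma_-,\gamma_+$ up to factors in $[1-\delta,1+\delta]$. Put $s_1:=(1-3\delta)\theta s$ and $s_2:=(1-3\delta)(1-\theta)s$. Since $(1+\delta)^2(1-3\delta)<1$, Lemma~\ref{lem:bodies} applies for large $d$. It provides $K$ with $s(K)=s$ and
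\[
\rho(K)\ge(1-4\delta)\,s\,(\gamma-\omega(\gamma))-2m,
\]
where $m$ does not depend on $d$. As $\omega$ is continuous and $\delta$ was arbitrary, \eqref{eq:tight} follows.
\end{proof}

\begin{corollary}[The optimal ratios]
Let $\rho_d(s):=\sup\{\rho(K):K\in\CC_0^d,\ s(K)=s\}$.
\begin{enumerate}[a)]
\item Let $d\to\infty$ and $d/s\to\alpha\in[1,\infty)$. If $\sqrt\alpha\in\Lambda$, then $\rho_d(s)/\sqrt{ds}\to1$. Otherwise $\limsup\rho_d(s)/\sqrt{ds}<1$. For $\alpha<4$, the first case occurs exactly for
\[
\alpha=4\cos^2\frac\pi k=1,\ 2,\ \frac{3+\sqrt5}2,\ 3,\ \dots\qquad(k=3,4,5,6,\dots).
\]
\item As $d\to\infty$, we have $\rho_d(s)/\sqrt{ds}\to1$ uniformly in $1\le s\le d/(2+\sqrt5)$.
\item For large $d$, we have $\rho_d(s)\ge0.985\sqrt{ds}$ for all $s\in[1,d]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts a) and b) follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:Lambda}. For c), stars give $\gamma_+\le\sqrt2\,\gamma_-$, so that
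\[
1-\frac{\omega(\gamma)}\gamma\ge\frac{2\sqrt{\gamma_-\gamma_+}}{\gamma_-+\gamma_+}\ge\frac{2^{5/4}}{1+\sqrt2}>0.985.\qedhere
\]
\end{proof}

The ratios listed in a) are also the indices of subfactors below $4$ found by Jones \cite{jones}, although no operator algebras are used here.

Because of the additive constant, \eqref{eq:main} improves on \eqref{eq:known} only in high dimensions. In the largest gap of $\Lambda$ we can exclude equality in every dimension. In the plane, for example, \eqref{eq:known} is attained only for $s(K)\in\{1,2\}$.

\begin{theorem}[Strict inequality]
If $K\in\CC_0^d$ and $d/2<s(K)<d$, then $\rho(K)<\sqrt{d\,s(K)}$.
\end{theorem}

\begin{proof}
Assume equality, and use the notation of Lemma~\ref{lem:deficit}. All five terms in \eqref{eq:deficit} vanish. Hence $q=1$, $a=b=\sigma$, and $ac=1$, which forces $Sv=\sigma v$ for all $v$. By \eqref{eq:var}, $P$ takes only the values $0$ and $1+\rho\sigma=s+1$.

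Join $u$ and $v$ if $P>0$, and weight each vertex by $s+1$ times its probability. Then all degrees equal $1$. Put $t:=s/d\in(\frac12,1)$ and $\kappa:=\frac{1-t}{s+1}>0$. With independent copies $u',v'$ of $u,v$,
\[
L(u,v)=\frac{\E_{u',v'}[P(u,v')P(u',v')P(u',v)]}{s+1}=\frac{1+\rho\,u^TS^2v}{s+1}
=\begin{cases}t+\kappa&\text{if }u\sim v,\\ \kappa&\text{otherwise.}\end{cases}
\]
For values $x,y$ of $u$, let $C(x,y)\in[0,1]$ be the weight of their common neighbors. Then $\sum_y|y|\,C(x,y)=1$ and $\sum_{y\sim v}|y|\,C(x,y)=L(x,v)$.

Each vertex class has weight $s+1>1$, so there are $u\not\sim v$. As $\kappa>0$, there is a walk $u\sim v'\sim u'\sim v$. Let $I\ni u'$ be the set of common neighbors of $v$ and $v'$, with weight $m>0$. Let $J\ni u$ be the set of the other neighbors of $v'$, which has weight $1-m$. Then
\[
t=L(u,v')-L(u,v)\le1-m,\qquad 2(t+\kappa)=L(u',v)+L(u',v')\le1+m,
\]
and therefore $2\kappa<m<\frac12$. On the other hand,
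\[
m(t+\kappa)=\sum_{x\in I}\sum_{y\in I\cup J}|x||y|\,C(x,y)\le m^2+\sum_{y\in J}|y|\,L(y,v)=m^2+(1-m)\kappa .
\]
Thus $m(\frac12-m)<m(t-m)\le(1-2m)\kappa$, that is, $m<2\kappa$. This is a contradiction.
\end{proof}

\begin{remark}[The choice of the ellipsoid]
The Loewner ellipsoid, which is used in \cite{bgg} to prove \eqref{eq:known}, cannot yield \eqref{eq:main}. For an integer $s\in[d/2,d)$, take the product of two centered regular simplices of dimensions $s$ and $d-s$ and circumradii $\sqrt{s/d}$ and $\sqrt{(d-s)/d}$. It has asymmetry $s$, Loewner ellipsoid $\B_2$, and inradius $1/\sqrt{ds}$. Note also that \eqref{eq:main} allows the two ellipsoids to have different centers, while \eqref{eq:tight} applies to the concentric roundings of \cite{xf} as well.
\end{remark}

\begin{remark}[The constant $c_0$]
We have not determined the limit of $\rho_d(s)/\sqrt{ds}$ inside the gaps of $\Lambda$. We conjecture that the bodies of Lemma~\ref{lem:bodies} are asymptotically extremal there, so that \eqref{eq:main} holds with $c_0=1$ up to an error $o(d)$. For $s\ge d/2$ this would mean $\rho_d(s)=(\sqrt2-1)d+(2-\sqrt2)s+o(d)$.
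\end{remark}

\end{document}
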